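\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\tr}{\operatorname{tr}}

\title{Multivariate supOU processes: exact conditions for\\ existence, moments and the SDE representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivariate supOU process is a superposition of Ornstein--Uhlenbeck-type processes whose mean reversion matrix $A$ follows a distribution $\pi$ on the stable $d\times d$ matrices. Barndorff-Nielsen and Stelzer gave sufficient conditions and weaker necessary conditions for its existence. We close this gap for every $\pi$ and every L\'evy triplet. The criterion contains no matrix exponential and no integral over time, only the eigenvalues of $A$ and $d$ explicit rational functions of $A$. For nondegenerate Gaussian, stable and compound Poisson noise it splits into a logarithmic moment of the L\'evy measure and one condition on $\pi$. No such splitting holds for all noises at once.

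We also characterize the finiteness of moments, the semimartingale property and the validity of the stochastic differential equation for supOU processes. Finally, supOU processes with negative definite mean reversion matrices, and so all univariate ones, always have a c\`adl\`ag modification.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60G10, 60H20; secondary 60E07, 60G17, 60G57.

\noindent\textit{Key words.} L\'evy bases, Lyapunov equation, nonnormal matrices, Ornstein--Uhlenbeck-type processes, semimartingales, Takenaka--Malmquist functions.

\section{Introduction}

An Ornstein--Uhlenbeck-type (OU) process solves $dX_t=-aX_t\,dt+dL_t$ for a L\'evy process $L$ and a rate $a>0$, and its autocorrelation decays exponentially. Barndorff-Nielsen \cite{BN01} obtained long memory, while keeping the jumps, by superposing independent OU processes whose rates follow a probability measure $\pi$. For nondeterministic $L$ the resulting supOU process exists exactly when $\int a^{-1}\pi(da)<\infty$ and the L\'evy measure $\nu$ of $L$ satisfies
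\begin{equation}\label{log}
\int_{|x|>1}\log|x|\,\nu(dx)<\infty;
\end{equation}
see \cite{FK07}.

Barndorff-Nielsen and Stelzer \cite{BS11} replaced $-a$ by a matrix from the set $M_d^-$ of real $d\times d$ matrices whose eigenvalues have negative real parts. They defined
\begin{equation}\label{defX}
X_t=\int_{M_d^-}\int_{-\infty}^t e^{A(t-s)}\Lambda(dA,ds)
\end{equation}
for a L\'evy basis $\Lambda$. By their main theorem \cite[Theorem 3.1]{BS11}, $X$ exists if \eqref{log} holds and there are measurable functions $\kappa\ge1$ and $\rho>0$ with
\begin{equation}\label{BScond}
\|e^{As}\|\le\kappa(A)e^{-\rho(A)s}\quad(s\ge0),\qquad
\int\frac{\kappa(A)^2}{\rho(A)}\,\pi(dA)<\infty .
\end{equation}
Their necessary conditions \cite[Proposition 3.3]{BS11} come from a lower bound for $\min_{|x|=1}|e^{As}x|$. The two sets of conditions differ even for normal matrices, where the first involves the slowest decay rate of $A$ and the second the fastest. General integration theory \cite{RR89} does give equivalent conditions, but these are integrals of the truncated orbits $e^{As}x$ over $s$, $x$ and $A$, and \eqref{BScond} was introduced in order to avoid them. Later work \cite{MV25,MS13} uses bounds of the form \eqref{BScond}, in \cite{MS13} with powers of $\kappa$ adapted to heavy-tailed noise.

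In this paper we evaluate the integrals over time, up to constants depending only on $d$. Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $A$, ordered so that the rates $\rho_k=-\Re\lambda_k$ decrease, and put
\begin{equation}\label{defB}
B_k=-2\rho_k(A+\bar\lambda_kI)^{-1}\prod_{j<k}(A-\lambda_jI)(A+\bar\lambda_jI)^{-1}.
\end{equation}
We show that, as far as integrability is concerned, $e^{As}$ behaves like the $d$ separate kernels $e^{-\rho_ks}B_k$. For symmetric noise with Gaussian covariance matrix $\Sigma$, for example, $X$ exists if and only if
\[
\int\sum_{k=1}^d\frac1{\rho_k}\Bigl(\tr(B_k\Sigma B_k^*)+\int\log(1+|B_kx|^2)\,\nu(dx)\Bigr)\pi(dA)<\infty .
\]
Theorem \ref{main} treats all noises, and $A$ need not be normal or diagonalizable. Ideally one would have, as for $d=1$, one condition on the noise and one on $\pi$. Theorem \ref{sep} gives such criteria for the usual classes of noise, and Example \ref{ex:jordan} shows that none can hold in general.

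We then turn to the equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^tZ_u\,du+L_t,\qquad Z_u=\int_{M_d^-}\int_{-\infty}^uAe^{A(u-s)}\Lambda(dA,ds),
\end{equation}
proposed in \cite{BN01}. It was proved in \cite[Theorem 3.12]{BS11} for noise of finite variation, under further moment conditions on $\pi$. Basse-O'Connor and Rosi\'nski \cite{BR13,BR16} characterized the finite variation and semimartingale properties of real-valued mixed moving averages, including univariate supOU processes, under regularity assumptions on $\nu$. Theorem \ref{thm:sde} gives necessary and sufficient conditions for supOU processes in every dimension, with no such assumption. For $d=1$, Grahovac, Kevei and Sauri \cite[Corollary 1]{GKS26} recently obtained a c\`adl\`ag modification when $\int a^\varepsilon\pi(da)<\infty$ for some $\varepsilon>0$. Theorem \ref{thm:cadlag} removes this hypothesis.

Section \ref{sec:pre} recalls L\'evy bases and proves the estimate for matrix exponentials on which the criteria rest. Section \ref{sec:main} treats existence, moments and path properties, and ends with examples. Positive semi-definite supOU processes are the subject of Section \ref{sec:psd}, and Section \ref{sec:car} applies the results to supCAR processes.

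\section{Background and preliminaries}\label{sec:pre}

\subsection{Notation}

The real and complex $m\times d$ matrices are $M_{m,d}(\R)$ and $M_{m,d}(\C)$. We write $\mathbb S_d^+$ for the positive semi-definite and $\mathbb S_d^{--}$ for the negative definite real symmetric matrices. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_2$, and $F^*$ is the conjugate transpose of $F$. For a real or complex vector we set $\tau(x)=x1_{\{|x|\le1\}}$.

The letter $K$ denotes finite constants which may change from line to line. Unless stated otherwise they depend only on $d$ and on the exponent $p$, if there is one. We write $f\asymp g$ if $f\le Kg$ and $g\le Kf$, and we let $0\cdot\infty=0$.

\subsection{L\'evy bases}

Throughout, $\Lambda$ is an $\R^d$-valued L\'evy basis on $M_d^-\times\R$ with generating quadruple $(\gamma,\Sigma,\nu,\pi)$, as in \cite[Section 2.2]{BS11}. Thus $\pi$ is a probability measure, $\Lambda$ is independently scattered, and $\Lambda(D)$ is infinitely divisible with triplet $(\pi\times\Leb)(D)\cdot(\gamma,\Sigma,\nu)$ relative to $\tau$. The underlying L\'evy process is $L_t=\Lambda(M_d^-\times(0,t])$. If $\int_{|x|\le1}|x|\,\nu(dx)<\infty$, we put $\gamma_0=\gamma-\int\tau(x)\,\nu(dx)$.

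The L\'evy--It\^o decomposition \cite[Theorem 2.2]{BS11} expresses $\Lambda$ through a centred Gaussian basis $\Lambda^G$ and an independent Poisson random measure $\mu$. The points of $\mu$ are written $z=(x,A,s)$, and its intensity is $n=\nu\times\pi\times\Leb$. Let $(\mathscr F_t)$ be the usual augmentation of the filtration generated by $\Lambda^G$ and $\mu$ up to time $t$. For $f\ge0$, the integral $\int f\,d\mu$ is a.s.\ finite if and only if $\int(1\wedge f)\,dn<\infty$ \cite[Lemma 12.13]{Kal02}.

For $F\in M_{m,d}(\C)$ define
\begin{equation}\label{UV}
\begin{aligned}
U(F)&=F\gamma+\int\bigl(\tau(Fx)-F\tau(x)\bigr)\nu(dx),\\
V(F)&=\|F\Sigma^{1/2}\|_2^2+\int\log(1+|Fx|^2)\,\nu(dx).
\end{aligned}
\end{equation}
The first integrand is bounded and vanishes near the origin, so $U(F)$ is always defined. The following is the multivariate form of \cite[Theorem 2.7]{RR89}; see \cite[Proposition 2.3 and Remark 2.5]{BS11} and \cite[Section 5]{KS19}.

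\begin{proposition}\label{RR}
A measurable function $F:M_d^-\times\R\to M_{m,d}(\R)$ is $\Lambda$-integrable if and only if
\[
\iint\Bigl(|U(F)|+\|F\Sigma^{1/2}\|_2^2+\int(1\wedge|Fx|^2)\,\nu(dx)\Bigr)ds\,\pi(dA)<\infty .
\]
Then $\int F\,d\Lambda$ is infinitely divisible. Away from the origin, its L\'evy measure is the image of $n$ under $z\mapsto F(A,s)x$.
\end{proposition}

For such $F$ we have
\begin{equation}\label{LI}
\int F\,d\Lambda=\iint U(F)\,ds\,d\pi+\int F\,d\Lambda^G+\int\tau(Fx)\,d(\mu-n)+\int\bigl(Fx-\tau(Fx)\bigr)d\mu .
\end{equation}
For bounded $F$ with bounded support this is a rearrangement of the L\'evy--It\^o decomposition. The general case follows by exhausting $M_d^-\times\R$ with bounded sets on which $F$ is bounded, since every term then converges in probability.

\subsection{The size of the matrix exponential}

Fix $A\in M_d^-$. List its eigenvalues with algebraic multiplicity so that $\rho_1\ge\dots\ge\rho_d>0$, breaking ties by the imaginary part. Then $\lambda_k$, $\rho_k$ and $B_k$ are Borel functions of $A$, and we suppress the argument. Put
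\begin{equation}\label{defR}
R_k=-2\rho_k(A+\bar\lambda_kI)^{-1}=2\rho_k\int_0^\infty e^{\bar\lambda_ku}e^{Au}\,du .
\end{equation}
Then $I-R_k=(A-\lambda_kI)(A+\bar\lambda_kI)^{-1}$ and $B_k=R_k\prod_{j<k}(I-R_j)$. The Cayley--Hamilton theorem gives $\prod_{j\le d}(I-R_j)=0$, and hence
\begin{equation}\label{sumB}
B_1+\dots+B_d=I .
\end{equation}

Let $\psi_k$ be the convolution, on $[0,\infty)$, of the function $e^{\lambda_ks}$ with the measures $\delta_0(ds)-2\rho_je^{\lambda_js}ds$ for $j<k$. Its Laplace transform is
\[
\hat\psi_k(\zeta)=\frac1{\zeta-\lambda_k}\prod_{j<k}\frac{\zeta+\bar\lambda_j}{\zeta-\lambda_j}.
\]
Up to normalization these are the classical Takenaka--Malmquist functions \cite{Tak25}, and the $B_k$ are the factors in the ADI iteration for Lyapunov equations, with shifts given by the eigenvalues. Parts (i) and (iii) of the next lemma are known in that context; see \cite{LW02,MOR16}. Part (ii) is where the order of the eigenvalues matters.

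\begin{lemma}\label{expansion}
For $s\ge0$ and $1\le j,k\le d$:
\begin{enumerate}
\item[(i)] $e^{As}=\sum_k\psi_k(s)B_k$;
\item[(ii)] $|\psi_k(s)|\le5^{k-1}e^{-\rho_ks/2}$;
\item[(iii)] $\int_0^\infty\psi_k\bar\psi_j\,ds=\delta_{jk}/(2\rho_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\Re\zeta>0$, clearing denominators verifies
\[
(\zeta I-A)^{-1}=\frac{R_k}{\zeta-\lambda_k}+\frac{\zeta+\bar\lambda_k}{\zeta-\lambda_k}\,(\zeta I-A)^{-1}(I-R_k).
\]
Apply this successively for $k=1,\dots,d$. The remainder contains $\prod_j(I-R_j)=0$, so $(\zeta I-A)^{-1}=\sum_k\hat\psi_k(\zeta)B_k$. Now invert the Laplace transform.

(ii) Multiplication by $e^{\rho_ks/2}$ respects convolutions. After this multiplication, $e^{\lambda_ks}$ is bounded by $1$. The $j$th measure then has total variation $1+2\rho_j/(\rho_j-\rho_k/2)$, which is at most $5$ because $\rho_j\ge\rho_k$.

(iii) Use Plancherel's theorem. The factors $(\zeta+\bar\lambda_j)/(\zeta-\lambda_j)$ have modulus one on the imaginary axis, which settles the case $j=k$. For $j<k$, the function $\hat\psi_k\overline{\hat\psi_j}$ agrees on that axis with
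\[
-\frac1{(\zeta-\lambda_j)(\zeta-\lambda_k)}\prod_{j<l<k}\frac{\zeta+\bar\lambda_l}{\zeta-\lambda_l}.
\]
This is $O(|\zeta|^{-2})$ and has no pole in the right half-plane, so its integral vanishes.
\end{proof}

The key point is that the terms in (i) cannot cancel on a large set. The proof uses linear recurrences for exponential sums, as in Tur\'an's power sum method \cite{Tur84}. The Tur\'an--Nazarov inequality \cite{Naz94} is a related estimate on a bounded interval, but its constant grows exponentially with $\rho_1$ times the length of the interval. We need constants that do not depend on $A$.

\begin{theorem}\label{level}
Let $q$ be a seminorm on the complex vector space $M_{d,d}(\C)$. For $t>0$ put $\ell(t)=\Leb\{s\ge0:q(e^{As})>t\}$. Then
\begin{equation}\label{levelineq}
\frac1{d^3}\max_k\frac1{\rho_k}\log^+\frac{q(B_k)}{12^d\,t}\;\le\;\ell(t)\;\le\;2\max_k\frac1{\rho_k}\log^+\frac{5^d\,q(B_k)}{t}.
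\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{expansion} gives
\begin{equation}\label{upper}
q(e^{As})\le5^d\max_kq(B_k)e^{-\rho_ks/2},
\end{equation}
which implies the upper bound. In particular $\ell=\ell(t)$ is finite. We prove the lower bound in three steps.

\emph{Step 1: $q(e^{As})\le2^dt$ for all $s>d^2\ell$.} Consider the set of $h\in(0,s/d]$ such that $q(e^{A(s-jh)})>t$ for some $j\in\{1,\dots,d\}$. Its measure is at most $\sum_j\ell/j\le d\ell<s/d$, so we can choose $h\in(0,s/d]$ outside it. We have $\prod_j(e^{Ah}-e^{\lambda_jh}I)=0$ and $|e^{\lambda_jh}|\le1$. Expanding the product and multiplying by $e^{A(s-dh)}$ yields
\[
e^{As}=\sum_{j=1}^dc_je^{A(s-jh)},\qquad\sum_j|c_j|\le2^d,
\]
and the claim follows.

\emph{Step 2.} By \eqref{defR}, multiplying $e^{As}$ by $R_j$ amounts to integrating $e^{A(s+u)}$ against a measure on $\{u\ge0\}$ of total variation $2$. For $I-R_j$ the total variation is $3$. Therefore
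\begin{equation}\label{forward}
q(e^{As}B_k)\le3^d\sup_{u\ge s}q(e^{Au}),\qquad s\ge0 .
\end{equation}
By Step 1, $q(e^{As}B_k)\le6^dt$ for all $s>d^2\ell$.

\emph{Step 3.} Let $h>d^2\ell$. The matrix $B_k$ contains the factors $A-\lambda_jI$ for $j<k$, and $I-e^{-\lambda_jh}e^{Ah}$ is $A-\lambda_jI$ times an entire function of $A$. By the Cayley--Hamilton theorem,
\[
\prod_{j\ge k}\bigl(I-e^{-\lambda_jh}e^{Ah}\bigr)B_k=0 .
\]
Here $|e^{-\lambda_jh}|\le e^{\rho_kh}$, because $j\ge k$. Expanding the product writes $B_k$ as a combination of the matrices $e^{Aih}B_k$ with $1\le i\le d$. The moduli of the coefficients sum to at most $(2e^{\rho_kh})^d$. Step 2 now gives $q(B_k)\le12^de^{d\rho_kh}t$, and we let $h\downarrow d^2\ell$.
\end{proof}

\begin{corollary}\label{integrals}
Let $p>0$, $f(s)=q(e^{As})$, $b_k=q(B_k)$ and $\Xi=\sum_k\rho_k^{-1}\log(1+b_k^2)$. Then
\begin{align}
\int_0^\infty f^p\,ds&\asymp\sum_k\rho_k^{-1}b_k^p,\label{Ia}\\
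\int_0^\infty(1\wedge f^2)\,ds&\asymp\Xi,\label{Ib}\\
\Xi+\int_0^\infty f^p1_{\{f>1\}}\,ds&\asymp\Xi+\sum_k\rho_k^{-1}b_k^p1_{\{b_k>1\}}.\label{Ic}
\end{align}
\end{corollary}

\begin{proof}
Let $\Phi$ be nondecreasing and left-continuous with $\Phi(0)=\Phi(0+)=0$. Then $\int\Phi(f)\,ds=\int\ell(t)\,d\Phi(t)$. Put $\tilde\Phi(b)=\int\log^+(b/t)\,d\Phi(t)=\int_0^b\Phi(y)\,dy/y$. Integrating \eqref{levelineq} gives
\[
d^{-4}\sum_k\rho_k^{-1}\tilde\Phi(12^{-d}b_k)\le\int_0^\infty\Phi(f)\,ds\le2\sum_k\rho_k^{-1}\tilde\Phi(5^db_k).
\]
For $\Phi(y)=y^p$ we have $\tilde\Phi(b)=b^p/p$. For $\Phi(y)=1\wedge y^2$ we have $\tilde\Phi(b)\asymp\log(1+b^2)$, and rescaling $b$ by a constant changes this only by a bounded factor. For $\Phi(y)=y^p1_{\{y>1\}}$ we have $\tilde\Phi(b)=(b^p-1)^+/p$. In this last case, for $c\in\{12^{-d},5^d\}$,
\[
\log(1+b^2)+\tilde\Phi(cb)\asymp\log(1+b^2)+b^p1_{\{b>1\}}.\qedhere
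\]
\end{proof}

\section{Multidimensional supOU processes}\label{sec:main}

\subsection{Existence}

We say that $X$ \emph{exists} if the kernel in \eqref{defX} is $\Lambda$-integrable. This does not depend on $t$, and $X$ is then stationary. We allow an additional factor in the kernel, which will be needed for $Z$ and for supCAR processes.

\begin{theorem}\label{main}
Let $(\gamma,\Sigma,\nu,\pi)$ be any generating quadruple, and let $B_k$, $U$ and $V$ be given by \eqref{defB} and \eqref{UV}. The supOU process \eqref{defX} exists if and only if
\begin{equation}\label{crit}
\int_{M_d^-}\sum_{k=1}^d\frac{|U(B_k)|+V(B_k)}{\rho_k}\,\pi(dA)<\infty .
\end{equation}
More generally, let $C:M_d^-\to M_{m,d}(\R)$ be measurable. Then $C(A)e^{A(t-s)}1_{\{s\le t\}}$ is $\Lambda$-integrable if and only if \eqref{crit} holds with $C(A)B_k$ in place of $B_k$.
\end{theorem}

\begin{proof}
Fix $A$, and write $C=C(A)$ and $V_A=\sum_k\rho_k^{-1}V(CB_k)$. Apply \eqref{Ia} to $q(F)=\|CF\Sigma^{1/2}\|_2$ and \eqref{Ib} to $q(F)=|CFx|$. This gives
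\begin{equation}\label{Vpart}
\int_0^\infty\Bigl(\|Ce^{As}\Sigma^{1/2}\|_2^2+\int(1\wedge|Ce^{As}x|^2)\,\nu(dx)\Bigr)ds\asymp V_A .
\end{equation}
By Proposition \ref{RR} it remains to prove
\begin{equation}\label{Upart}
V_A+\int_0^\infty|U(Ce^{As})|\,ds\asymp V_A+\sum_k\rho_k^{-1}|U(CB_k)| .
\end{equation}

We first show that for all $y_1,\dots,y_d\in\C^m$,
\begin{equation}\label{trunc}
\int_0^\infty\Bigl|\tau\Bigl(\sum_k\psi_ky_k\Bigr)-\sum_k\psi_k\tau(y_k)\Bigr|\,ds\le K\sum_k\rho_k^{-1}\log(1+|y_k|^2).
\end{equation}
The difference $\tau(\sum_k\psi_ky_k)-\sum_k\tau(\psi_ky_k)$ has norm at most $d+1$, and it vanishes when $|\psi_ky_k|\le1/d$ for all $k$. By Lemma \ref{expansion}(ii),
\[
\Leb\{s:|\psi_k(s)y_k|>1/d\}\le2\rho_k^{-1}\log^+(d\,5^d|y_k|)\le K\rho_k^{-1}\log(1+|y_k|^2).
\]
Next, $\tau(\psi_ky_k)-\psi_k\tau(y_k)$ vanishes identically if $|y_k|\le5^{-d}$. If $|y_k|>5^{-d}$, its norm is at most $(1\wedge|\psi_ky_k|)+|\psi_k|$. The integral of this bound is at most $K\rho_k^{-1}(1+\log^+|y_k|)\le K\rho_k^{-1}\log(1+|y_k|^2)$. This proves \eqref{trunc}.

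Now take $y_k=CB_kx$. By Lemma \ref{expansion}(i), the terms of $U$ that are linear in the matrix cancel, and
\[
U(Ce^{As})-\sum_k\psi_k(s)U(CB_k)=\int\Bigl(\tau\Bigl(\sum_k\psi_k(s)y_k\Bigr)-\sum_k\psi_k(s)\tau(y_k)\Bigr)\nu(dx).
\]
By \eqref{trunc}, the $L^1(ds)$-norm of this difference is at most $KV_A$.

Finally, for any vectors $v_k$,
\[
\int_0^\infty\Bigl|\sum_k\psi_kv_k\Bigr|\,ds\asymp\sum_k\rho_k^{-1}|v_k| .
\]
The upper bound follows from Lemma \ref{expansion}(ii). The lower bound follows from $v_j/(2\rho_j)=\int(\sum_k\psi_kv_k)\bar\psi_j\,ds$ and $|\psi_j|\le5^d$. Taking $v_k=U(CB_k)$ proves \eqref{Upart}.
\end{proof}

We next separate the roles of the noise and of $\pi$. Define
\[
\Theta_0(A)=\sum_k\frac{\log(1+\|B_k\|^2)}{\rho_k},\qquad
\Theta_p(A)=\sum_k\frac{\|B_k\|^p}{\rho_k}\quad(p>0),
\]
and consider the conditions
\begin{equation}\tag{$\Pi_p$}
\int\Theta_p(A)\,\pi(dA)<\infty .
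\end{equation}
Since $\|e^{As}\|\ge e^{-\rho_ds}$, Corollary \ref{integrals} gives
\begin{equation}\label{slow}
\sum_k\rho_k^{-1}\le K\Theta_p(A),\qquad p\ge0 .
\end{equation}
Hence $(\Pi_p)$ becomes stronger as $p$ increases, and $(\Pi_0)$ implies $\int\rho_d^{-1}d\pi<\infty$.

Condition $(\Pi_2)$ can be checked without computing eigenvalues. Let $W(A)$ be the solution of the linear equation $A^*W+WA=-I$. By Lemma \ref{expansion},
\[
W(A)=\int_0^\infty e^{A^*s}e^{As}\,ds=\sum_k\frac{B_k^*B_k}{2\rho_k},
\]
so $(\Pi_2)$ is equivalent to $\int\tr W(A)\,\pi(dA)<\infty$.

Call the noise \emph{full} if no proper subspace of $\R^d$ contains both the range of $\Sigma$ and the support of $\nu$. Say that $\nu$ has \emph{index} $\alpha\in(0,2)$ if there are $c,\varepsilon>0$ such that
\[
c\,r^{-\alpha}\le\nu(|u^*x|>r)\le\nu(|x|>r)\le c^{-1}r^{-\alpha}
\]
for all unit vectors $u\in\R^d$ and all $r\in(0,\varepsilon]$. Full $\alpha$-stable laws and their exponentially tempered versions have this property.

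\begin{theorem}\label{sep}
\textup{(i)} Condition \eqref{log} is necessary for the existence of $X$. If the noise is full, then $(\Pi_0)$ is necessary too. Conditions \eqref{log} and $(\Pi_2)$ together are always sufficient.

\textup{(ii)} In each of the following cases, $X$ exists if and only if \eqref{log} and the stated condition on $\pi$ hold.
\begin{enumerate}
\item[(a)] $\Sigma$ is invertible: condition $(\Pi_2)$.
\item[(b)] $\Sigma=0$ and $\nu$ has index $\alpha$, where $\gamma_0=0$ if $\alpha<1$ and $\nu$ is symmetric if $\alpha=1$: condition $(\Pi_\alpha)$.
\item[(c)] The noise is full, $\Sigma=0$, $\nu$ is finite and $\gamma_0=0$: condition $(\Pi_0)$.
\item[(d)] The noise is full and $\sup_{s\ge0}\|e^{As}\|\le M$ holds $\pi$-a.s.\ for a constant $M$: the condition $\int\rho_d^{-1}d\pi<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here constants may depend on $(\gamma,\Sigma,\nu)$. Let $F\in M_{d,d}(\C)$ and $b=\|F\|$.

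(i) By \eqref{sumB}, $\max_k|B_kx|\ge|x|/d$. So \eqref{crit} implies $\int\log(1+|x|^2/d^2)\,\nu(dx)<\infty$, which is \eqref{log}.

The real or imaginary part of some row of $F$ has length at least $\beta=b/\sqrt{2d}$. Let $u\in\R^d$ be its direction. Then
\begin{equation}\label{Vlow}
V(F)\ge\beta^2u^*\Sigma u+\int\log(1+\beta^2|u^*x|^2)\,\nu(dx).
\end{equation}
If the noise is full, the continuous function $u\mapsto u^*\Sigma u+\int(1\wedge|u^*x|^2)\,\nu(dx)$ has a positive minimum $\delta$ on the unit sphere. Since $\log(1+\beta^2y)\ge(1\wedge y)\log(1+\beta^2)$ for $y\ge0$, we get $V(F)\ge\delta\log(1+\beta^2)$. Thus \eqref{crit} implies $(\Pi_0)$.

Under \eqref{log}, the region $|x|>1$ contributes at most $K(1+\log(1+b^2))$ to $V(F)$ and at most $\nu(|x|>1)$ to $|U(F)|$. On $|x|\le1$, both integrands in \eqref{UV} are bounded by $b^2|x|^2$. Hence $|U(F)|+V(F)\le K(1+b^2)$. By \eqref{slow}, $(\Pi_2)$ then implies \eqref{crit}.

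(ii) In all four cases the noise is full. By (i) and \eqref{slow} we may therefore assume \eqref{log} and $\int\sum_k\rho_k^{-1}d\pi<\infty$.

In case (a), \eqref{Vlow} gives $V(F)\ge b^2/K$, so $(\Pi_2)$ is necessary.

In case (b), \eqref{Vlow} gives $V(F)\ge(\log2)\,\nu(|u^*x|>1/\beta)\ge b^\alpha/K$ for large $b$, so $(\Pi_\alpha)$ is necessary. Conversely, $\nu(r<|x|\le1)\le Kr^{-\alpha}$ for all $r>0$, and integration by parts gives $V(F)\le K(1+b^\alpha)$. The same bound holds for $|U(F)|$:
\begin{itemize}
\item if $\alpha>1$, then $|U(F)|\le b|\gamma|+b\int_{1/b<|x|\le1}|x|\,\nu(dx)+\nu(|x|>1)$;
\item if $\alpha=1$, then $U(F)=F\gamma$;
\item if $\alpha<1$, then $|U(F)|=|\int\tau(Fx)\,\nu(dx)|\le\int(1\wedge b|x|)\,\nu(dx)$.
\end{itemize}

In case (c), $|U(F)|\le\nu(\R^d)$ and $V(F)\le K(1+\log(1+b^2))$, so $(\Pi_0)$ is sufficient.

In case (d), \eqref{forward} gives $\|B_k\|\le3^dM$, so $(\Pi_2)$ holds.
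\end{proof}

\begin{remark}\label{rem:compare}
(i) Case (d) covers normal matrices, matrices with $A+A^*\le0$, and finitely many rays. For full noise it closes the gap between $\int\rho_d^{-1}d\pi$ and $\int\rho_1^{-1}d\pi$ in \cite[Proposition 3.7]{BS11}: the slowest rate is the right one.

(ii) By (a), $(\Pi_2)$ is the weakest condition on $\pi$ that guarantees existence for all noises satisfying \eqref{log}. By (c), $(\Pi_0)$ is the strongest condition on $\pi$ that is necessary for all full noises.

(iii) Any pair $(\kappa,\rho)$ satisfying the first part of \eqref{BScond} has $\rho\le\rho_d$ and, by \eqref{forward}, $\kappa\ge3^{-d}\max_k\|B_k\|$. By \eqref{upper}, the pair $(5^d\max_k\|B_k\|,\rho_d/2)$ is admissible. So \eqref{BScond} can be met if and only if
\[
\int\rho_d^{-1}\max_k\|B_k\|^2\,d\pi<\infty .
\]
For $d\le2$ this is equivalent to $(\Pi_2)$, by \eqref{sumB} and \eqref{slow}. For $d\ge3$ it is strictly stronger; see Example \ref{ex:three}.
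\end{remark}

\subsection{Finiteness of moments}

The next result replaces the sufficient and the necessary conditions of \cite[Theorem 3.9]{BS11} by one criterion.

\begin{theorem}\label{thm:mom}
\textup{(i)} Suppose that $X$ exists, and let $p>0$. Then $E|X_0|^p<\infty$ if and only if
\[
\int\sum_k\frac1{\rho_k}\int_{|B_kx|>1}|B_kx|^p\,\nu(dx)\,\pi(dA)<\infty .
\]

\textup{(ii)} Let $p\ge2$, and suppose that the support of $\nu$ spans $\R^d$. Then $X$ exists and has a finite $p$th moment if and only if $\int_{|x|>1}|x|^p\nu(dx)<\infty$ and $(\Pi_p)$ holds.
\end{theorem}

\begin{proof}
(i) An infinitely divisible law has a finite $p$th moment if and only if its L\'evy measure integrates $|y|^p1_{\{|y|>1\}}$ \cite[Corollary 25.8]{Sato99}. Use Proposition \ref{RR} and \eqref{Ic} with $q(F)=|Fx|$. The term $\Xi$ is $\nu\times\pi$-integrable by \eqref{crit}.

(ii) The stated conditions imply existence by Theorem \ref{sep}. They also imply the condition in (i), because $\int|x|^p\nu(dx)<\infty$ when $p\ge2$.

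Conversely, $b^p\le b^p1_{\{b>1\}}+2\log(1+b^2)$ for $b\ge0$. So (i) and \eqref{crit} give
\[
\int\sum_k\rho_k^{-1}\int|B_kx|^p\,\nu(dx)\,\pi(dA)<\infty .
\]
By \eqref{sumB}, $\int|x|^p\nu(dx)<\infty$. Then $F\mapsto(\int|Fx|^p\nu(dx))^{1/p}$ is a norm on $M_{d,d}(\C)$, hence equivalent to $\|\cdot\|$, and $(\Pi_p)$ follows.
\end{proof}

\subsection{The SDE representation and path properties}

The following three conditions govern \eqref{sde}:
\begin{gather}
\int\sum_k\rho_k^{-1}V(AB_k)\,\pi(dA)<\infty,\label{S1}\\
\iint1\wedge\Bigl(\sum_k\rho_k^{-1}|AB_kx|\,1_{\{|AB_kx|>1\}}\Bigr)\nu(dx)\,\pi(dA)<\infty,\label{S2}\\
\int\sum_k\rho_k^{-1}|U(AB_k)|\,\pi(dA)<\infty.\label{S3}
\end{gather}
By Theorem \ref{main}, the integral $Z_u$ in \eqref{sde} exists if and only if \eqref{S1} and \eqref{S3} hold. Condition \eqref{S2} will make its paths locally integrable.

\begin{theorem}\label{thm:sde}
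Suppose that $X$ exists. The following are equivalent.
\begin{enumerate}
\item[(a)] $(X_t)_{t\ge0}$ has a modification which is an $(\mathscr F_t)$-semimartingale.
\item[(b)] $(X_t-L_t)_{t\ge0}$ has a modification of finite variation on compacts.
\item[(c)] There is a measurable stationary process $\tilde Z$ with locally integrable paths such that $X_t=X_0+\int_0^t\tilde Z_u\,du+L_t$ a.s.\ for every $t\ge0$.
\item[(d)] Conditions \eqref{S1} and \eqref{S2} hold.
\end{enumerate}
If \eqref{S3} holds as well, then $\tilde Z$ can be taken to be a modification of $Z$. Thus \eqref{sde} holds, with $Z$ well defined and locally integrable, if and only if \eqref{S1}--\eqref{S3} hold.
\end{theorem}

Symmetrization and the use of dyadic variations in the proof of necessity follow \cite{BR13}. The argument in Step 4 below is what makes a regularity assumption on $\nu$ unnecessary.

\begin{proof}
For $z=(x,A,s)$ put
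\begin{gather*}
F_u=Ae^{A(u-s)}1_{\{s\le u\}},\qquad G_t=\int_0^tF_u\,du,\qquad g_u=F_ux,\\
h_u=|g_u|1_{\{|g_u|>1\}},\qquad w=\int_0^1h_u\,du .
\end{gather*}
Then $Y_t:=X_t-X_0-L_t=\int G_t\,d\Lambda$ for $t\ge0$. By \eqref{Vpart}, condition \eqref{S1} is equivalent to
\begin{equation}\label{S1b}
\iint\|F_0\Sigma^{1/2}\|_2^2\,ds\,d\pi+\int(1\wedge|g_0|^2)\,dn<\infty .
\end{equation}

\emph{Step 1: under \eqref{S1}, condition \eqref{S2} is equivalent to $\int(1\wedge w)\,dn<\infty$.} Fix $x$ and $A$, and regard $w$ as a function of $s$. Use Corollary \ref{integrals} with $q(F)=|AFx|$, so that $\Xi$ is $\nu\times\pi$-integrable. Let $H=\int_0^\infty f1_{\{f>1\}}\,ds$.

We have $\sum_{j\in\mathbb Z}w(s+j)=H$ for every $s$, so $\int_\R(1\wedge w)\,ds\ge1\wedge H$. By \eqref{upper}, $f(r)\le1$ for $r>K\Xi$. Hence $w$ vanishes outside $[-K\Xi,1]$, and $w\le H$. Altogether,
\[
1\wedge H\le\int_\R(1\wedge w)\,ds\le(1\wedge H)+K\Xi .
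\]
Now apply \eqref{Ic} with $p=1$.

\emph{Step 2: (d) implies (c).} By \eqref{S1b} we can define the stationary process
\[
Z^\circ_u=\int F_u\,d\Lambda^G+\int\tau(g_u)\,d(\mu-n)+\int\bigl(g_u-\tau(g_u)\bigr)d\mu .
\]
The first two terms are continuous in $L^2$. They therefore have measurable modifications with locally integrable paths, and integration over $u$ commutes with the two $L^2$-isometries. For the third term, Step 1 gives $\int\int_0^th_u\,du\,d\mu<\infty$ a.s., so the ordinary Fubini theorem applies.

Fix $t$, and write $y=G_tx=y'+y''$ with $y'=\int_0^t\tau(g_u)\,du\in L^2(n)$. Then
\[
\int_0^tZ^\circ_u\,du=\int G_t\,d\Lambda^G+\int y'\,d(\mu-n)+\int y''\,d\mu .
\]
Let $\eta=\tau(y)-y'=y''-(y-\tau(y))$. The first expression shows that $\eta\in L^2(n)$, and the second that $\int(1\wedge|\eta|)\,dn<\infty$. Hence $\eta\in L^1(n)$. Comparing with \eqref{LI} for $G_t$, we obtain
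\[
Y_t-\int_0^tZ^\circ_u\,du=\iint\Bigl(U(G_t)-\int\eta\,\nu(dx)\Bigr)ds\,\pi(dA)=\iint\Bigl(\int_0^tU(F_u)\,du\Bigr)ds\,\pi(dA),
\]
where the integral over $(A,s)$ converges absolutely. By \eqref{S1} and \eqref{Upart}, $\int_0^\infty|U(Ae^{Ar})|\,dr<\infty$ for $\pi$-almost every $A$. So the right-hand side equals $ct$, where
\[
c=\int\Bigl(\int_0^\infty U(Ae^{Ar})\,dr\Bigr)\pi(dA).
\]
Thus (c) holds with $\tilde Z=Z^\circ+c$. Under \eqref{S3} this is a modification of $Z$, by \eqref{LI}.

Clearly (c) implies (a) and (b).

\emph{Step 3: symmetrization.} Let primes now denote an independent copy of the noise, and put $\bar Y=Y-Y'$. For a path $y$ let
\[
S_N(y)=\sum_{j=1}^{2^N}\bigl|y_{j2^{-N}}-y_{(j-1)2^{-N}}\bigr| .
\]
We claim that each of (a) and (b) implies $\sup_NS_N(\bar Y)<\infty$ a.s. For (b) this is obvious.

For (a) we use \cite[Theorem 3.1]{BR16}, which states the following for a real symmetric infinitely divisible random measure $\mathcal M$ on $\R\times\mathcal V$. Suppose that $\xi_t=\int_{(-\infty,t]\times\mathcal V}\phi(t,s,v)\,\mathcal M(ds,dv)$, with $\phi(\cdot,s,v)$ c\`adl\`ag, is a semimartingale in the filtration of $\mathcal M$. Then $\xi_t-\xi_0-\int_{(0,t]\times\mathcal V}\phi(s,s,v)\,\mathcal M(ds,dv)$ has finite variation on compacts.

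Write $\Lambda^G-(\Lambda^G)'=\sum_i\sigma_i\mathcal M_i$, with linearly independent vectors $\sigma_i\in\R^d$ and independent real Gaussian bases $\mathcal M_i$. Let $\mathcal M$ consist of $\mu-\mu'$ and the $\mathcal M_i$, placed on the disjoint union of their parameter spaces. Each coordinate of $X-X'$ is an integral of the above form, with kernel the corresponding coordinate of $e^{A(t-s)}x$ or $e^{A(t-s)}\sigma_i$. By independence, $X-X'$ is a semimartingale in the filtration generated by both copies. It is adapted to the smaller filtration of $\mathcal M$, so it is a semimartingale there by Stricker's theorem \cite[Chapter II, Theorem 4]{Pro04}. The quoted result shows that $\bar Y$ has finite variation.

\emph{Step 4: $\sup_NS_N(\bar Y)<\infty$ a.s.\ implies (d).} We use two standard facts. First, if $\xi$ and $\xi'$ are independent symmetric processes, then
\[
P(S_N(\xi)>M)\le2P(S_N(\xi+\xi')>M).
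\]
Second, let $\xi_j$ be finitely many random vectors, each of which is centred Gaussian or a Rademacher sum. Put $S=\sum_j|\xi_j|$ and $Q=\sum_j(E|\xi_j|^2)^{1/2}$. Since $E|\xi_j|^4\le3(E|\xi_j|^2)^2$, H\"older's inequality gives $ES\ge Q/\sqrt3$, while $ES^2\le Q^2$. The Paley--Zygmund inequality yields
\begin{equation}\label{PZ}
P(S\ge Q/4)\ge1/10 .
\end{equation}

Applied to the Gaussian part of $\bar Y$, which has stationary increments, these facts show that $4^N\iint\|G_{2^{-N}}\Sigma^{1/2}\|_2^2\,ds\,d\pi$ is bounded in $N$. Since $2^NG_{2^{-N}}\to F_0$ almost everywhere, Fatou's lemma shows that the first term in \eqref{S1b} is finite.

Write $\mu-\mu'=\sum_i\varepsilon_i\delta_{z_i}$, where $(z_i)$ is a Poisson process with intensity $2n$ and the $\varepsilon_i$ are independent signs. For a set $D$ with $n(D)<\infty$, the process $\sum_{z_i\in D}\varepsilon_i\int_0^tg_u(z_i)\,du$ is an independent symmetric summand of $\bar Y$. Put
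\[
Q_N^D=\sum_{j=1}^{2^N}\Bigl(\sum_{z_i\in D}\Bigl|\int_{(j-1)2^{-N}}^{j2^{-N}}g_u(z_i)\,du\Bigr|^2\Bigr)^{1/2}.
\]
Using \eqref{PZ} conditionally on $(z_i)$, we get $P(Q_N^D>4M)\le20\,P(S_N(\bar Y)>M)$. As $N\to\infty$, $Q_N^D$ increases to $\int_0^1(\sum_{z_i\in D}|g_u(z_i)|^2)^{1/2}du$. Letting $D$ increase to the whole space, we conclude that
\begin{equation}\label{Qfinite}
Q_\infty:=\int_0^1\Bigl(\sum_i|g_u(z_i)|^2\Bigr)^{1/2}du<\infty\quad\text{a.s.}
\end{equation}
By Fubini's theorem, $\sum_i|g_u(z_i)|^2<\infty$ a.s.\ for some $u$. Hence $\int(1\wedge|g_u|^2)\,dn<\infty$, and this integral does not depend on $u$. This completes the proof of \eqref{S1}. It also shows that $\theta=2n(h_u>0)$, which does not depend on $u$ either, is finite.

Suppose that $\int(1\wedge w)\,dn=\infty$. Then there are sets $D$ with $n(D)<\infty$ for which $m_D=2\int_D(1\wedge w)\,dn\ge1$ is arbitrarily large. Put
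\[
\tilde h_u=\frac{1_D\,h_u}{1\vee w},\qquad T=\int_0^1\max_i\tilde h_u(z_i)\,du .
\]
Then $T\le Q_\infty$. Also $T\le\sum_{z_i\in D}(1\wedge w(z_i))$, so $ET^2\le m_D^2+m_D\le2m_D^2$. Restricting to the event that exactly one point falls in $\{\tilde h_u>0\}$ gives
\[
E\max_i\tilde h_u(z_i)\ge2e^{-\theta}\int\tilde h_u\,dn .
\]
Integrating over $u$ yields $ET\ge e^{-\theta}m_D$. By the Paley--Zygmund inequality,
\[
P\bigl(Q_\infty\ge e^{-\theta}m_D/2\bigr)\ge e^{-2\theta}/8 .
\]
For large $m_D$ this contradicts \eqref{Qfinite}. Step 1 now gives \eqref{S2}.
\end{proof}

\begin{corollary}\label{cor:sym}
Suppose that $X$ exists and $\pi(\mathbb S_d^{--})=1$. Then $Z$ exists and \eqref{sde} holds provided that
\begin{equation}\label{negdef}
\|\Sigma\|\int\|A\|\,\pi(dA)+\iint_{|x|\le1}\bigl(|x|\wedge\|A\|\,|x|^2\bigr)\nu(dx)\,\pi(dA)<\infty .
\end{equation}
In particular, this is always the case if $L$ has finite variation. For $d=1$, condition \eqref{negdef} is also necessary for \eqref{sde} and for the semimartingale property.
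\end{corollary}

\begin{proof}
For $A\in\mathbb S_d^{--}$ we have $\|R_j\|\le2$ and $\|I-R_j\|\le1$, so $\|B_k\|\le2$. The range of $B_k$ lies in the sum of the eigenspaces of $\lambda_k,\dots,\lambda_d$. Hence $a=|AB_kx|$ and $b=|B_kx|$ satisfy $a\le\rho_kb\le2\rho_k|x|$. It follows that
\[
\rho_k^{-1}|AB_k\gamma|\le2|\gamma|,\qquad\rho_k^{-1}\|AB_k\Sigma^{1/2}\|_2^2\le4\|A\|\tr\Sigma .
\]
It remains to integrate, with respect to $\nu\times\pi$, the three quantities
\[
\rho_k^{-1}\log(1+a^2),\qquad1\wedge\rho_k^{-1}a1_{\{a>1\}},\qquad\rho_k^{-1}|\tau(AB_kx)-AB_k\tau(x)| .
\]
For $|x|\le1$, each is at most $\rho_k^{-1}(a\wedge a^2)\le4(|x|\wedge\|A\||x|^2)$. For $|x|>1$, each is at most $1+2\rho_k^{-1}\log(1+b^2)$. For the first this follows from $\log(1+\rho_k^2)\le\rho_k$, and the third is at most $\rho_k^{-1}\wedge b$. So \eqref{negdef} and \eqref{crit} imply \eqref{S1}--\eqref{S3}.

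For $d=1$ we have $B_1=1$ and $a=\rho_1|x|$, and the Gaussian term in \eqref{S1} is $\Sigma\int\rho_1\,d\pi$. Let $|x|\le1$. If $a\le1$, the jump integrand in \eqref{S1} is at least $\rho_1x^2/2$. If $a>1$, the integrand in \eqref{S2} equals $|x|$. Thus (d) implies \eqref{negdef}.
\end{proof}

\begin{remark}
The corollary decides the two cases left open in \cite[Remark 3.13(iii) and Example 3.3]{BS11}. In both, $Z$ exists and \eqref{sde} holds. For $d=1$, the jump part of \eqref{negdef} appears in \cite[Corollary 3]{GKS26} as a sufficient condition for the absolute continuity of well-balanced supOU processes.
\end{remark}

In the negative definite case, c\`adl\`ag paths need no condition beyond existence.

\begin{theorem}\label{thm:cadlag}
If $X$ exists and $\pi(\mathbb S_d^{--})=1$, then $X$ has a c\`adl\`ag modification. In particular, every univariate supOU process has one.
\end{theorem}

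\begin{proof}
By stationarity it suffices to work on an interval $[0,T]$, and only points with $s\le T$ matter. We treat the terms of \eqref{LI} in turn. The first is constant in $t$. The increment of the Gaussian term over an interval of length $t$ has second moment at most
\[
t\tr\Sigma+\int\tr\bigl(\Sigma(I-e^{At})^2(-2A)^{-1}\bigr)\pi(dA)\le\tfrac32\,t\tr\Sigma .
\]
So the Gaussian term has a continuous modification, by Kolmogorov's criterion.

Put $s^+=s\vee0$ and $v(z)=e^{A(s^+-s)}x$. For $t\in[0,T]$, the kernel of the jump part is
\[
k_t(z)=e^{A(t-s)}x\,1_{\{s\le t\}}=e^{A(t-s^+)}v\,1_{\{s^+\le t\}},
\]
and $|k_t|\le|v|$. Existence of $X$ gives $\int_{s\le T}(1\wedge|v|^2)\,dn<\infty$.

The set $D_0=\{s\le T,\ |v|>1\}$ has finite intensity and contributes $\int_{D_0}k_t\,d\mu-\int_{D_0}\tau(k_t)\,dn$. The first integral is a finite sum of c\`adl\`ag functions. The second is continuous by dominated convergence, since for fixed $t$ the sets $\{s=t\}$ and $\{|k_t|=1\}$ are $n$-null.

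The set $D_1=\{s\le T,\ |v|\le1\}$ contributes $\int_{D_1}k_t\,d(\mu-n)$. Let $\Gamma_j$ be the orthogonal projection onto the eigenspace of $\lambda_j$, divided by the dimension of that space. Then $e^{Ar}=\sum_je^{-\rho_jr}\Gamma_j$, and therefore
\[
k_t=\sum_{j=1}^d\int_0^\infty e^{-r}\bigl(1_{\{s^+\le t\}}-1_{\{s^++r/\rho_j\le t\}}\bigr)\Gamma_jv\,dr .
\]
Let $D\subset D_1$. For fixed $j$ and $r\ge0$, the process
\[
t\mapsto\int_D1_{\{s^++r/\rho_j\le t\}}\Gamma_jv\,d(\mu-n)
\]
is centred and has independent increments. Its second moment is at most $\int_D|v|^2dn$. The inequalities of Doob and Minkowski give, for every finite set $J\subset[0,T]$,
\[
\Bigl(E\max_{t\in J}\Bigl|\int_Dk_t\,d(\mu-n)\Bigr|^2\Bigr)^{1/2}\le4d\Bigl(\int_D|v|^2\,dn\Bigr)^{1/2}.
\]
Now exhaust $D_1$ by sets of finite intensity. The corresponding integrals are c\`adl\`ag in $t$. By the last bound they form a Cauchy sequence in $L^2$ for the uniform norm, so a subsequence converges uniformly a.s. Its limit is a c\`adl\`ag modification of the contribution of $D_1$.
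\end{proof}

\subsection{Examples}

\begin{example}\label{ex:jordan}
Let $d=2$, let $\xi$ be a real random variable, and let $\pi$ be the law of
\[
A=-I+N,\qquad N=\begin{pmatrix}0&\xi\\0&0\end{pmatrix}.
\]
Then $\rho_1=\rho_2=1$, $B_1=I+N/2$ and $B_2=-N/2$. Assume \eqref{log}. In cases (a), (b) and (c) of Theorem \ref{sep}(ii), the process exists if and only if, respectively,
\[
E\xi^2<\infty,\qquad E|\xi|^\alpha<\infty,\qquad E\log^+|\xi|<\infty .
\]
Condition \eqref{BScond} requires $E\xi^2<\infty$ in all three cases. The spectrum of $A$ does not depend on $\xi$, so no criterion in terms of eigenvalues alone is possible.

Moreover, existence is not equivalent to one condition on $(\gamma,\Sigma,\nu)$ together with one condition on $\pi$. Standard Gaussian noise would satisfy the first condition, as we see by taking $\xi=0$. A Cauchy distributed $\xi$ would satisfy the second, as we see by taking compound Poisson noise. Yet for these two together $X$ does not exist. Adding a block $-I_{d-2}$ gives the same conclusion for every $d\ge2$.
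\end{example}

\begin{example}\label{ex:three}
Let $d=3$ and
\[
A_j=\begin{pmatrix}-1&0&0\\0&-j^2&j^3\\0&0&-j^2\end{pmatrix},\qquad j\ge1 .
\]
Then $\tr W(A_j)=\frac34+j^{-2}$. So $X$ exists for every $\pi$ on $\{A_j:j\ge1\}$ and every noise satisfying \eqref{log}. On the other hand, $\|e^{A_js}\|\ge j/e$ at $s=j^{-2}$, and $\rho_3=1$. Hence \eqref{BScond} fails for every choice of $\kappa$ and $\rho$ when $\sum_jj^2\pi(\{A_j\})=\infty$.
\end{example}

\begin{example}
The existence of $Z$ does not imply \eqref{sde}. Take $d=1$, $\gamma=\Sigma=0$, $\nu(dx)=x^{-2}dx$ and $\int|A|^{-1}d\pi<\infty$. Then $U=0$ and $V(A)$ is proportional to $|A|$, so both $X$ and $Z$ exist. By Corollary \ref{cor:sym}, \eqref{sde} holds if and only if $\int\log^+|A|\,\pi(dA)<\infty$. When this integral diverges, $X$ has a c\`adl\`ag modification but is not an $(\mathscr F_t)$-semimartingale.
\end{example}

\begin{example}
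In Corollary \ref{cor:sym}, negative definite matrices cannot be replaced by normal ones. Let $\pi$ be the law of
\[
A=\begin{pmatrix}-1&\xi\\-\xi&-1\end{pmatrix},
\]
and let $L$ be a nonzero compound Poisson process with bounded jumps. Then $X$ exists, by $(\Pi_2)$. By \eqref{sumB}, $\max_k|AB_kx|\ge|\xi||x|/2$. So \eqref{S1} fails when $E\log^+|\xi|=\infty$, and then $X$ is not of finite variation although $L$ is.
\end{example}

\section{Positive semi-definite supOU processes}\label{sec:psd}

Now let $\Lambda$ be a symmetric-matrix-valued L\'evy basis without Gaussian part. Assume that $\gamma_0\in\mathbb S_d^+$, that $\nu$ is concentrated on $\mathbb S_d^+$, and that $\int_{\|x\|\le1}\|x\|\,\nu(dx)<\infty$. The positive semi-definite supOU process of \cite[Theorem 4.1]{BS11} is
\begin{equation}\label{psd}
\Sigma_t=\int_{M_d^-}\int_{-\infty}^te^{A(t-s)}\gamma_0e^{A^*(t-s)}\,ds\,\pi(dA)+\int_{s\le t}e^{A(t-s)}xe^{A^*(t-s)}\,\mu(dx,dA,ds).
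\end{equation}
That theorem assumes \eqref{log} and \eqref{BScond}. The exact condition involves the same $d\times d$ matrices $B_k$ as before.

\begin{theorem}
The integrals in \eqref{psd} converge absolutely a.s.\ if and only if
\[
\int\sum_k\frac1{\rho_k}\Bigl(\tr(B_k\gamma_0B_k^*)+\int\log\bigl(1+\tr(B_kxB_k^*)\bigr)\nu(dx)\Bigr)\pi(dA)<\infty .
\]
Conditions \eqref{log} and $(\Pi_2)$ together are sufficient. They are also necessary if $\gamma_0$ is invertible.
\end{theorem}

\begin{proof}
On $\mathbb S_d^+$ the trace is comparable with the norm, and $\tr(FxF^*)=\|Fx^{1/2}\|_2^2$. Absolute convergence is therefore equivalent to
\[
\int\!\!\int_0^\infty\Bigl(\|e^{As}\gamma_0^{1/2}\|_2^2+\int\bigl(1\wedge\|e^{As}x^{1/2}\|_2^2\bigr)\nu(dx)\Bigr)ds\,\pi(dA)<\infty .
\]
Apply \eqref{Ia} with $q(F)=\|F\gamma_0^{1/2}\|_2$ and \eqref{Ib} with $q(F)=\|Fx^{1/2}\|_2$. This gives the criterion.

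Under \eqref{log}, the bracket in the criterion is at most a constant times $1+\|B_k\|^2$. So $(\Pi_2)$ suffices, by \eqref{slow}. Conversely, the criterion implies \eqref{log} by \eqref{sumB}. If $\gamma_0$ is invertible, its first term implies $(\Pi_2)$.
\end{proof}

\section{An application to supCAR processes}\label{sec:car}

The supCAR processes of \cite[Section 5.3]{BS11} are driven by noise that is not full, and only some coordinates of the state are observed. Theorem \ref{main} covers both features. We work out the scalar process of order two, for which
\[
A=\begin{pmatrix}0&1\\-a_2&-a_1\end{pmatrix},\qquad a_1,a_2>0,\qquad C=(1,0).
\]
The noise points in the direction $e_2=(0,1)^*$. For simplicity let it be symmetric, with scalar triplet $(0,\sigma^2,\nu)$, so that $U=0$.

We have $C(\zeta I-A)^{-1}e_2=1/((\zeta-\lambda_1)(\zeta-\lambda_2))$ and $Ce_2=0$. Therefore
\[
CB_1e_2=-CB_2e_2=-\frac1{\bar\lambda_1+\lambda_2}.
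\]
Put $M=\max(a_1,2\sqrt{a_2})$. Treating real and nonreal roots separately, we find $|\bar\lambda_1+\lambda_2|=M$ and $\rho_1^{-1}+\rho_2^{-1}=M^2/(a_1a_2)$. So the supCAR(2) process exists if and only if
\[
\int\frac1{a_1a_2}\Bigl(\sigma^2+M^2\int\log\Bigl(1+\frac{x^2}{M^2}\Bigr)\nu(dx)\Bigr)\pi(da_1,da_2)<\infty .
\]
This one formula covers distinct real, repeated and nonreal roots. For symmetric $\alpha$-stable noise with $0<\alpha\le2$ it reads $\int M^{2-\alpha}(a_1a_2)^{-1}d\pi<\infty$.

\section{Conclusion}

Existence, finiteness of moments, the semimartingale property and the SDE representation of a multivariate supOU process are all decided by the rates $\rho_k$ and the matrices $B_k$, for every generating quadruple. The constants in Theorem \ref{level} depend only on the dimension, and we have not tried to optimize them.

We have not characterized c\`adl\`ag paths for general mean reversion matrices. Theorems \ref{thm:sde} and \ref{thm:cadlag} give two sufficient conditions, and the remaining cases are left open.

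\end{document}
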